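\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{The exact loss limit of bus-mediated parity gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest error that photon loss imposes on a bus-mediated parity gate. Each qubit is accessed through a lossy coupler, such as a weak cross-Kerr medium or a cavity. We optimize over all states of the bus, any number of passes, and all optical measurements and feed-forward. Each coupler enters through a single number $\omega$, and the least dephasing probability of a deterministic gate is $\Omega/[2(1+\Omega)]$, where $\Omega=\omega_A+\omega_B$. The bound holds at any coupling strength and any probe energy. It is reached, in the limit of long pulses, with photon pairs, linear optics and ideal detectors. For a weak Kerr medium of small optical depth $D$ the limit is $D^2/12$, whereas the coherent-state parity gates have errors of first order in $D$. For weakly excited atoms in cavities of internal cooperativity $C$ it is $1/(C+2)$, whereas the established scaling for deterministic gates is $1/\sqrt{C}$. We also find the exact trade-off between dephasing and success probability, and the leading-order limits for controlled-phase gates and cluster states.
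\end{abstract}

\maketitle

\section{Introduction}

Qubits that do not interact can be entangled by a beam of light that visits both. In the bus-mediated approach to quantum computing, each qubit shifts the phase of this beam slightly, and a bright probe makes the shift measurable \cite{Munro05,Spiller06}. The basic operation is the parity gate, from which cluster states can be assembled \cite{Browne05}. Its main weakness is loss, because light that escapes from the bus carries information about the qubits and so dephases them.

Rohde, Munro, Ralph, van Loock and Nemoto \cite{Rohde07} derived error models for this gate. They found that a coherent probe bright enough to resolve the parity tolerates only about 3\% loss at an error level of 1\%, and concluded that the loss requirements are severe. Absorption inside the non-linear medium was treated in Refs.~\cite{Jeong06,Louis08}. Later work replaced homodyne detection by unambiguous measurements \cite{Loock08}. Azuma and co-workers proved tight bounds for entanglement generation with a coherent pulse \cite{Azuma10,AzumaKato12}, and gave a photon-counting parity gate that never reports the wrong parity \cite{Azuma12}. Non-classical probes do better, as was shown for squeezed states \cite{Hong08,Praxmeyer10} and for cat states \cite{Sarlette17}. In cavity QED, deterministic gates have errors of order $C^{-1/2}$ in the cooperativity $C$ \cite{Jandura23}. Better scaling is known if the gate may fail \cite{Borregaard15}, or if entanglement can first be prepared in spare levels \cite{Sorensen03}. Each of these results concerns a particular probe or protocol. To our knowledge, the best gate that a given lossy interaction permits has not been determined.

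In this paper we determine it, for every interaction that is passive and linear in the bus field. We prove a bound that covers all probes and all adaptive multi-pass strategies, and we construct a gate that meets it. The result is Eq.~(\ref{eq:main}). For both Kerr media and cavities the error is of the order of the square of the error of the coherent-state gates.

We build on several earlier ideas. Mitchison, Massar and Pironio bounded the probability of absorption, and the mean number of absorbed photons, in any protocol that distinguishes two semi-transparent objects \cite{Mitchison01,Massar01,Mitchison02}. Our parameter $R$ is the reciprocal of the one in Ref.~\cite{Mitchison01}, and like these authors we follow an overlap from pass to pass. They also used repeated single-photon trials in which absorption reveals nothing \cite{Mitchison02}. The rewriting of loss as a dephasing channel follows Ref.~\cite{Azuma10}. Our gate combines single-photon scattering from resonators \cite{Duan04,Waks06} with the repeat-until-success principle \cite{Lim05}. The main new ingredient is a quantity that weighs the information gained about several qubits against their surviving coherence, and that no pass can increase.

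Section~\ref{sec:background} defines the model. In Section~\ref{sec:loss} we derive the basic inequality, in Section~\ref{sec:errors} we turn it into error bounds, and in Section~\ref{sec:gate} we construct the optimal gate. Sections~\ref{sec:post} and \ref{sec:cluster} treat post-selection and cluster states. We evaluate the limit for Kerr media in Section~\ref{sec:kerr} and for cavities in Section~\ref{sec:cavity}. Section~\ref{sec:single} gives a single-pass variant with homodyne detection, and Section~\ref{sec:conclusion} summarizes the results and their scope.

\section{Background} \label{sec:background}

We call the device in which light meets a qubit a \emph{coupler}. When the qubit has logical value $s\in\{0,1\}$, one pass of a bus mode $\hat a$ acts as
\begin{equation} \label{eq:coupler}
\hat a^\dag \to t_s\,\hat a^\dag + l_s\,\hat e_s^\dag, \qquad |t_s|^2+|l_s|^2=1.
\end{equation}
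Here $\hat e_0$ and $\hat e_1$ are normalized modes of an inaccessible environment, and each pass meets a fresh environment in the vacuum state. We choose the phases of the $l_s$ so that the overlap of these two modes is a real number $r\in[0,1]$. We assume $l_0l_1\neq0$ and $t_0\neq t_1$, and define
\begin{equation} \label{eq:omega}
R=\frac{|1-t_0^*t_1|}{|l_0l_1|}, \qquad \omega=\frac{1-r}{R-1}.
\end{equation}
Since $R^2=1+|t_0-t_1|^2/|l_0l_1|^2$, we have $R>1$. The parameter $R$ measures how well the surviving light distinguishes the logical states, and $1-r$ measures how well a lost photon does. A qubit $j$ may offer several couplers, for instance one for each probe frequency. We write $\omega_j$ for the infimum of $\omega$ over them, and $\Omega=\sum_j\omega_j$.

Everything other than the qubits and the environment is the \emph{apparatus}, which is initially uncorrelated with the qubits. A \emph{protocol} has a finite number of steps, each of which may depend on earlier measurement results. A step is one of the following:
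\begin{enumerate}
\item any quantum operation or measurement on the apparatus;
\item a pass of one mode of the apparatus through a coupler;
\item a phase rotation or a bit flip of one qubit.
\end{enumerate}
The probe may thus be squeezed, non-Gaussian or entangled with a perfect memory, and its energy is unrestricted. Loss elsewhere in the optics is a step of the first kind. The qubits are not reset, since they may hold data. The gates of Refs.~\cite{Munro05,Rohde07,Azuma12} are protocols in this sense.

A parity gate ends by announcing `even', `odd' or `fail'. On success it should apply the corresponding projector $\hat\Lambda_\pm=(1\pm\hat Z_A\hat Z_B)/2$. We test it on the input $\ket{+}\ket{+}$. Let $P$ be the success probability, and let $\varepsilon$ be the probability that a parity is announced and the output qubits have the opposite one. Let $\Gamma$ be the value of $\langle\hat X_A\hat X_B\rangle$ given success, and define the dephasing probability
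\begin{equation}
p=(1-\Gamma)/2.
\end{equation}
For an ideal projection followed by a random phase flip, which is the loss model of Ref.~\cite{Rohde07}, $p$ is the probability of the flip. Our bounds are continuous in these quantities. They therefore extend by truncation to protocols of unbounded length that halt with probability one.

\section{Bus loss} \label{sec:loss}

We first describe the state produced by an arbitrary protocol on any number of qubits, each starting in $\ket{+}$. By Eq.~(\ref{eq:coupler}), the loss of $k$ photons in a pass is described by the operator
\begin{equation}
\hat L_k\ket{s}\ket{n}=\sqrt{\tbinom nk}\;t_s^{\,n-k}\,l_s^{\,k}\,\ket{s}\ket{n-k},
\end{equation}
and leaves $k$ photons in the mode $\hat e_s$. Environment states with different $k$ are orthogonal. The two states with the same $k$ have overlap $r^k$. Tracing out the environment gives
\begin{equation}
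\hat\rho\to\sum_k\mathcal E_{r^k}\big(\hat L_k\hat\rho\hat L_k^\dag\big),
\end{equation}
where the dephasing channel $\mathcal E_c$ multiplies the off-diagonal elements of the qubit by $c$.

Dephasing commutes with every allowed step, so we may postpone it to the end. Let a \emph{history} $h$ list the Kraus operators that have acted, including each value of $k$. Sums over histories become integrals for continuous outcomes. To each history belong an unnormalized vector $\ket{\Psi_h}$ of the qubits and apparatus, and a factor $c_{j,h}$ for each qubit, which is the product of the $r^k$ over its passes. The physical state is obtained by applying $\mathcal E_{c_{j,h}}$ to each qubit of $\ket{\Psi_h}\bra{\Psi_h}$ and summing over $h$. We define
\begin{eqnarray}
&c_h=\prod_jc_{j,h},\qquad w_h=\langle\Psi_h|\Psi_h\rangle,&\nonumber\\
&f_{j,h}=2\,|\bra{\Psi_h}\hat\sigma_j\ket{\Psi_h}|\le w_h,&
\end{eqnarray}
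where $\hat\sigma_j=\ket0\bra1$ acts on qubit $j$. All three quantities start at 1. Entangling a qubit requires lowering $f_j$, and we wish to know how far $c$ must fall as a result.

Consider the quantity
\begin{equation} \label{eq:W}
W=\sum_h\Big[G(c_h)\,w_h-\sum_j\tau_j(c_h)\,f_{j,h}\Big],
\end{equation}
where $G$ and the $\tau_j$ are bounded non-negative functions. Suppose that
\begin{eqnarray} \label{eq:condition}
|R\,\tau_j(c)-\tau_j(rc)|+\sum_{i\neq j}|\tau_i(c)-\tau_i(rc)|\nonumber\\
\le G(c)-G(rc)
\end{eqnarray}
for every qubit $j$, every coupler $(R,r)$ of that qubit, and every attainable $c$. We now show that no step can increase $W$.

A step of the third kind changes none of $c$, $w$ and $f_j$. A step of the first kind splits a history into several with the same $c$, and preserves the sums of $w$ and of $\bra\Psi\hat\sigma_j\ket\Psi$. By the triangle inequality the sum of the $f_j$ cannot decrease, so $W$ cannot increase.

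For a pass we need an identity. Given complex numbers $x$ and $y$ and a sequence $F_k$, let $S_n=\sum_k\binom nkx^{n-k}y^kF_k$. Applying Pascal's rule to $S_{m+1}-S_m$ and summing over $m$, we find
\begin{equation} \label{eq:pascal}
S_n-F_0=\sum_{m=0}^{n-1}\sum_{k=0}^m\tbinom mk\,x^{m-k}y^k\,[\,yF_{k+1}-(1-x)F_k\,].
\end{equation}
Now fix a history, drop its label, and let the next step be a pass at qubit $j$. Write $\ket\Psi=\ket0_j\ket{\psi_0}+\ket1_j\ket{\psi_1}$. Let $\hat\Pi_n$ project onto $n$ photons in the bus mode, and put $w_{s,n}=\bra{\psi_s}\hat\Pi_n\ket{\psi_s}$. We abbreviate $G_k=G(cr^k)$ and $\tau_{i,k}=\tau_i(cr^k)$, and define
\begin{equation}
a_k=\sum_{s,n}w_{s,n}\sum_{m=k}^{n-1}\tbinom mk\,|t_s|^{2(m-k)}\,|l_s|^{2(k+1)}.
\end{equation}
The inner sum is the probability of losing more than $k$ of $n$ photons, so $0\le a_k\le w$. With Eq.~(\ref{eq:condition}) and the boundedness of $G$, this makes the series below converge for any photon-number distribution. There are three kinds of term in $W$.

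For the term containing $G$, we use Eq.~(\ref{eq:pascal}) with $x=|t_s|^2$ and $y=|l_s|^2=1-x$. After the pass this term equals
\begin{equation} \label{eq:termG}
G_0\,w-\sum_ka_k\,(G_k-G_{k+1}).
\end{equation}

For a qubit $i\neq j$, put $z_{s,n}=2\bra{\psi_s}\hat\Pi_n\hat\sigma_i\ket{\psi_s}$, so that $|z_{s,n}|\le w_{s,n}$ and $f_i=|\sum_{s,n}z_{s,n}|$. By the triangle inequality, the sum of $\tau_if_i$ over the new histories is at least
\begin{equation}
\Big|\sum_{s,n}z_{s,n}\sum_k\tbinom nk|t_s|^{2(n-k)}|l_s|^{2k}\,\tau_{i,k}\Big|.
\end{equation}
By Eq.~(\ref{eq:pascal}) with the same $x$ and $y$, this is at least
\begin{equation} \label{eq:termi}
\tau_{i,0}\,f_i-\sum_ka_k\,|\tau_{i,k}-\tau_{i,k+1}|.
\end{equation}

For qubit $j$ itself, put $z_n=2\bra{\psi_0}\hat\Pi_n\ket{\psi_1}$ and $x=t_0^*t_1$. After the loss of $k$ photons the value of $f_j$ is $|\sum_nz_n\binom nkx^{n-k}y^k|$, where $y$ is any number of modulus $|l_0l_1|$. We choose $y=(1-x)/R$. The sum of $\tau_jf_j$ over the new histories is then at least $|\sum_nz_nS_n|$ with $F_k=\tau_{j,k}$, and the bracket in Eq.~(\ref{eq:pascal}) becomes $y\,(\tau_{j,k+1}-R\,\tau_{j,k})$. Since $|z_n|\le2\sqrt{w_{0,n}w_{1,n}}$, the inequality between geometric and arithmetic means gives
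\begin{equation}
|z_n|\,|x|^{m-k}|y|^{k+1}\le\sum_sw_{s,n}\,|t_s|^{2(m-k)}|l_s|^{2(k+1)}.
\end{equation}
The sum of $\tau_jf_j$ is therefore at least
\begin{equation} \label{eq:termj}
\tau_{j,0}\,f_j-\sum_ka_k\,|R\,\tau_{j,k}-\tau_{j,k+1}|.
\end{equation}

We subtract Eqs.~(\ref{eq:termi}) and (\ref{eq:termj}) from Eq.~(\ref{eq:termG}). The terms without $a_k$ give the old contribution to $W$, and by Eq.~(\ref{eq:condition}) the coefficient of each $a_k$ is at most zero. Hence every protocol obeys
\begin{equation} \label{eq:monotone}
W\le G(1)-\sum_j\tau_j(1).
\end{equation}

The most useful choice is $G(c)=(1+\Omega)c$ and $\tau_j(c)=\omega_jc$. Equation~(\ref{eq:condition}) then reduces to $\omega_j(R-1)\le1-r$, which holds by the definition of $\omega_j$. We obtain our basic inequality,
\begin{equation} \label{eq:master}
(1+\Omega)\sum_hc_hw_h\le1+\sum_j\omega_j\sum_hc_hf_{j,h}.
\end{equation}
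Note that a lower bound on the mean number of lost photons, of the kind in Refs.~\cite{Massar01,Mitchison02}, would not give this. A large mean could come from rare histories, leaving the typical one undamaged.

\section{Gate errors} \label{sec:errors}

We now apply Eq.~(\ref{eq:master}) to a parity gate. Dephasing multiplies $\langle\hat X_A\hat X_B\rangle$ by $c_h$, so
\begin{equation} \label{eq:PGamma}
P\,\Gamma\le\sum_{h\ \mathrm{succ.}}c_hw_h.
\end{equation}
In a successful history, let $\varepsilon_h$ be the squared norm of the part of $\ket{\Psi_h}$ with the wrong parity. For a suitable $\varphi$, $f_{j,h}$ is the expectation value of $e^{i\varphi}\hat\sigma_j+e^{-i\varphi}\hat\sigma_j^\dag$. This is a unitary that exchanges the two parity subspaces, so $f_{j,h}\le2\sqrt{\varepsilon_hw_h}$. The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:feps}
\sum_{h\ \mathrm{succ.}}f_{j,h}\le2\sqrt\varepsilon.
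\end{equation}
For $P=1$, Eq.~(\ref{eq:master}) now yields $(1+\Omega)\Gamma\le1+2\Omega\sqrt\varepsilon$. Thus every deterministic parity gate satisfies
\begin{equation} \label{eq:main}
p\ge(1-2\sqrt\varepsilon)\,p_*,\qquad p_*=\frac{\omega_A+\omega_B}{2(1+\omega_A+\omega_B)}.
\end{equation}
In the next section we construct deterministic gates with $\varepsilon\to0$ and $p\to p_*$, so $p_*$ is the exact limit.

One might hope to do better by accepting parity errors, or by using a different entangling gate. Consider any protocol that should turn $\ket+\ket+$ into a maximally entangled state, which may depend on the measurement results, and let $F$ be its mean fidelity. We append a complete measurement of the apparatus, so that each history carries a pure two-qubit state. The marginals of this state have Bloch vectors of length at least $x_h=\max_jf_{j,h}/w_h$, so its concurrence is at most $\sqrt{1-x_h^2}$.

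We use two known facts about two-qubit states. A channel on one qubit multiplies the concurrence by at most the concurrence of its Choi state \cite{Konrad08}, which for $\mathcal E_c$ is $c$. A state of concurrence $E$ has fidelity at most $(1+E)/2$ with any maximally entangled state \cite{Verstraete02}. Hence $2F-1\le\sum_hw_hc_h\sqrt{1-x_h^2}$. On the other hand, Eq.~(\ref{eq:master}) implies $\sum_hw_hc_h(1+\Omega-\Omega x_h)\le1$, and
\begin{equation}
(1+\Omega-\Omega x)^2-(1+2\Omega)(1-x^2)=[(1+\Omega)x-\Omega]^2
\end{equation}
is non-negative. Combining these statements,
\begin{equation} \label{eq:anygate}
1-F\ge\frac12\Big(1-\frac1{\sqrt{1+2\Omega}}\Big)=\frac\Omega2-O(\Omega^2).
\end{equation}
This agrees with $p_*$ to first order in $\Omega$. It applies in particular to measurement-free controlled-phase gates built from passes and bus displacements \cite{Spiller06}.

\section{An optimal gate} \label{sec:gate}

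We first convert an arbitrary coupler into one that gives a conditional phase of $\pi$, with the same $R$ and $r$. We place it in a ring resonator closed by the beamsplitter
\begin{equation}
\begin{pmatrix}-\lambda&\sqrt{1-|\lambda|^2}\\ \sqrt{1-|\lambda|^2}&\lambda^*\end{pmatrix},\qquad|\lambda|<1,
\end{equation}
whose first port is external. We send in one photon spread evenly over $M$ time bins, spaced by the round-trip time. Summing a geometric series, the amplitude that enters the coupler in bin $m$ is
\begin{equation}
\frac{v_s}{\sqrt M}\,[1-(\lambda^*t_s)^m],\qquad v_s=\frac{\sqrt{1-|\lambda|^2}}{1-\lambda^*t_s}.
\end{equation}
The transient, and the light left in the ring after bin $M$, have norm $O(M^{-1/2})$. Up to this error the photon either leaves in its original pulse shape, with amplitude
\begin{equation}
B(t_s)=\frac{t_s-\lambda}{1-\lambda^*t_s},
\end{equation}
or is lost, with amplitude $v_sl_s$. A lost photon occupies the even superposition of the $M$ modes $\hat e_s$. These superpositions again have overlap $r$.

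The map $B$ is an isometry of the hyperbolic disk that sends $\lambda$ to the origin. We take $\lambda$ to be the hyperbolic midpoint of $t_0$ and $t_1$. After a fixed phase shift we then have $B(t_s)=(-1)^s\beta$ with $\beta>0$. This symmetrization is known from the design of switches and of atom--photon gates \cite{Goto10,Nadarloo26}. The identity
\begin{equation}
1-B(t)^*B(t')=\frac{(1-|\lambda|^2)(1-t^*t')}{(1-\lambda t^*)(1-\lambda^*t')}
\end{equation}
shows that $R$ is unchanged, and that
\begin{equation} \label{eq:beta}
R=\frac{1+\beta^2}{1-\beta^2},\qquad|v_0l_0|^2=|v_1l_1|^2=1-\beta^2.
\end{equation}
The loss probability is now independent of $s$. The effect of a loss on the qubit is a known phase rotation, which we undo, followed by $\mathcal E_r$.

One attempt at the gate uses a path-entangled photon pair,
\begin{equation}
\sqrt{\pi_A}\,\ket A_\mathrm{bus}\ket A_\mathrm{tag}+\sqrt{\pi_B}\,\ket B_\mathrm{bus}\ket B_\mathrm{tag}.
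\end{equation}
Path $j$ of the bus photon visits the ring of qubit $j$, while the tag photon visits neither. We choose the weights so that $\pi_A\beta_A^2=\pi_B\beta_B^2$, and call this common value $b/2$. The two bus paths are then combined on a balanced beamsplitter and detected.

If a detector clicks, we measure the tag in the basis $(\ket A\pm\ket B)/\sqrt2$. Up to a sign, each of the four joint outcomes applies one of
\begin{equation}
\sqrt{\frac b2}\;\frac{\hat Z_A\pm\hat Z_B}2=\sqrt{\frac b2}\;\hat Z_A\hat\Lambda_\pm,
\end{equation}
and each occurs for two outcomes. After correcting $\hat Z_A$ we have an ideal parity measurement. This happens with probability $b$ for every input.

If no detector clicks, we measure the path of the tag. By Eq.~(\ref{eq:beta}) the result is $j$ with probability
\begin{equation}
\pi_j(1-\beta_j^2)=\frac b{R_j-1},
\end{equation}
again for every input. We correct the phase of qubit $j$, which leaves only $\mathcal E_{r_j}$, and make another attempt.

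Within either parity subspace, the dephasing factors of the two qubits multiply. The whole sequence is therefore an ideal parity measurement followed by dephasing, with
\begin{equation} \label{eq:achieved}
\Gamma=b\sum_{K=0}^\infty\Big(\sum_j\frac{b\,r_j}{R_j-1}\Big)^{K}=\frac1{1+\omega_A+\omega_B}.
\end{equation}
Here we used the normalization $1/b=1+\sum_j(R_j-1)^{-1}$, which is also the mean number of attempts. Equation~(\ref{eq:achieved}) says that $p=p_*$. To obtain finite protocols, we stop after $L$ attempts and guess the parity if none has succeeded. We then let $M\to\infty$, followed by $L\to\infty$, and choose couplers that approach $\omega_A$ and $\omega_B$. This gives $P=1$, $\varepsilon\to0$ and $p\to p_*$, as claimed.

The same apparatus performs a controlled-phase gate. After a click we measure the tag in the basis $(\ket A\pm i\ket B)/\sqrt2$ instead. This applies $\hat Z_A\exp(\mp i\pi\hat Z_A\hat Z_B/4)$, which is a controlled-phase gate up to phase rotations. Its fidelity on $\ket+\ket+$, which is also its process fidelity, is the mean of $(1+c_A)(1+c_B)/4$. Setting $r_B=1$ in Eq.~(\ref{eq:achieved}) shows that $c_A$ has mean $1/(1+\omega_A)$, and similarly for $c_B$. Thus
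\begin{equation}
F=\frac14\Big(1+\frac1{1+\omega_A}+\frac1{1+\omega_B}+\frac1{1+\Omega}\Big),
\end{equation}
which meets Eq.~(\ref{eq:anygate}) to first order in $\Omega$.

Two other effects studied in Ref.~\cite{Rohde07} are absent here. A known mismatch between the couplers causes no bias, since the weights $\pi_j$ absorb it. The self-Kerr effect, which is very harmful to a bright probe \cite{Rohde07,Kok08}, is only a fixed phase for a single photon.

The gate does rely on good detectors, because a missed photon is mistaken for one lost in the ring. Suppose the bus photon is collected and detected with efficiency $\eta$, while the tag is detected ideally. The ring and this extra loss form a new coupler with amplitudes $\pm\sqrt\eta\,\beta$. By the triangle inequality its overlap $r'$ obeys $(1-\eta\beta^2)r'\ge(1-\beta^2)r-(1-\eta)\beta^2$. Equation~(\ref{eq:achieved}) then holds with each $\omega$ replaced by
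\begin{equation} \label{eq:detector}
\omega'=\frac{(1-\eta\beta^2)(1-r')}{2\eta\beta^2}\le\frac{\omega+1-\eta}\eta.
\end{equation}

\section{Post-selection} \label{sec:post}

Next we ask how much can be gained by allowing the gate to fail. We take two identical couplers with fixed $R$ and $0<r<1$. One attempt of the above gate fails with probability $q=2/(R+1)$. Declaring failure after $L$ unsuccessful attempts gives
\begin{equation} \label{eq:vertices}
P=1-q^L,\qquad P\,\Gamma=\frac{1-(qr)^L}{1+2\omega}.
\end{equation}

To see that this is optimal, we return to Eq.~(\ref{eq:monotone}). The attainable values of $c$ are now $r^K$, where $K$ counts all lost photons. For a fixed $L\ge0$ we take $G(r^K)=G_K$ and $\tau_A(r^K)=\tau_B(r^K)=\tau_K$, with
\begin{eqnarray}
G_K&=&\max(r^K-r^L,0),\nonumber\\
\tau_K&=&\frac1{R+1}\sum_{i\ge0}q^i\,(G_{K+i}-G_{K+i+1}).
\end{eqnarray}
The differences $G_K-G_{K+1}$ are non-negative and non-increasing, so the same is true of $\tau_K$. The left side of Eq.~(\ref{eq:condition}) is then $(R+1)\tau_K-2\tau_{K+1}=G_K-G_{K+1}$, as required. Summation by parts gives
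\begin{equation}
G_K-2\tau_K=(1-q)\sum_{i\ge0}q^iG_{K+i}\ge0.
\end{equation}
Since $f_{j,h}\le w_h$, failed histories contribute non-negatively to $W$ and may be dropped. For the others we use $G(c)\ge c-r^L$ and $2\tau_K\le1$, together with Eqs.~(\ref{eq:PGamma}) and (\ref{eq:feps}). Every parity gate therefore satisfies
\begin{equation} \label{eq:tradeoff}
P\,(\Gamma-r^L)\le(1-q)\sum_{i=0}^{L-1}q^i(r^i-r^L)+2\sqrt\varepsilon
\end{equation}
for all $L$. At $\varepsilon=0$ this is an equality both for $L$ attempts and for $L+1$ attempts, and so also for any random choice between them. Hence the exact trade-off in the $(P,P\Gamma)$ plane is the polygonal line through the points of Eq.~(\ref{eq:vertices}), for $L=0,1,2,\dots$.

At one end of this line the gate is free of error, which is possible up to $P=(R-1)/(R+1)$ and no further. At the other end we recover Eq.~(\ref{eq:main}). For weak coupling, where $R\to1$ at fixed $\omega$, the line becomes the curve
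\begin{equation}
\Gamma=\frac{1-(1-P)^{1+2\omega}}{(1+2\omega)P}.
\end{equation}
For example, at $P=1/2$ and small $\omega$ we find $p\approx(1-\ln2)\,\omega$. Discarding half of the runs thus lowers the error by only a factor of about three.

\section{Cluster states} \label{sec:cluster}

Consider now the deterministic preparation of a cluster state from qubits in $\ket+$. Let $\hat K_j$ be the stabilizer formed from $\hat X_j$ and the $\hat Z$ operators of the neighbors of $j$. The effective phase-flip rate of qubit $j$ is $p_j=(1-\langle\hat K_j\rangle)/2$.

We apply Eq.~(\ref{eq:master}) to qubit $j$ alone, counting the other qubits as apparatus. As before, $\langle\hat K_j\rangle\le\sum_hc_hw_h$. The stabilizer $\hat K_i$ of a neighbor is unaffected by dephasing of $j$, and anticommutes with $\hat X_j$ and $\hat Y_j$. Thus $f_{j,h}^2+\bra{\Psi_h}\hat K_i\ket{\Psi_h}^2\le w_h^2$. The triangle inequality in the plane then gives $\sum_hf_{j,h}\le(1-\langle\hat K_i\rangle^2)^{1/2}\le2\sqrt{p_i}$. For every protocol and every neighbor $i$ of $j$, we conclude that
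\begin{equation} \label{eq:cluster}
p_j\ge(1-2\sqrt{p_i})\,\frac{\omega_j}{2(1+\omega_j)}.
\end{equation}

Applying our linear-optical controlled-phase gate along each edge gives $p_j=[1-(1+\omega_j)^{-z}]/2$ for a qubit with $z$ neighbors. For small errors this exceeds the bound by a factor of $z$.

With unrestricted operations on the light, this factor can be removed. We split a photon between the ring of qubit $j$ and an empty path, with weights in the ratio $1:\beta_j^2$, and check non-destructively whether it has survived. The odds of loss to survival are $1:(R_j-1)$. We repeat until it survives, so $c_j$ has mean $1/(1+\omega_j)$. The photon is then in the state $[\ket{\mathrm{empty}}+(-1)^s\ket{\mathrm{ring}}]/\sqrt2$, which is a coherent copy of the logical value. We copy every qubit in this way and apply the controlled-phase gates to the copies. Measuring their paths then erases them, at the cost of known phase flips. The result is the cluster state with independent errors
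\begin{equation}
p_j=\frac{\omega_j}{2(1+\omega_j)}.
\end{equation}
To leading order, the least error per qubit is therefore $\omega_j/2$ on every graph without isolated vertices.

\section{Weak Kerr media} \label{sec:kerr}

Consider a uniform cross-Kerr medium with conditional phase shift $\theta$ and transmissivity $e^{-D}$. Then $t_s=e^{-D/2+is\theta}$, and the amplitude for absorption at the fractional depth $z\in[0,1]$ is $\sqrt D\,e^{-Dz/2+is\theta z}$. The overlap of the two absorption amplitudes is
\begin{equation}
|l_0l_1|\,r=\Big|\int_0^1De^{(-D+i\theta)z}\,\mathrm dz\Big|=\frac{D\,|1-t_0^*t_1|}{\sqrt{D^2+\theta^2}}.
\end{equation}
It follows that
\begin{equation}
R^2=1+\frac{\sin^2(\theta/2)}{\sinh^2(D/2)},\qquad r=\frac{R\,D}{\sqrt{D^2+\theta^2}},
\end{equation}
which fixes $p_*$ for any $\theta$. As $\theta\to0$, $\omega$ tends to the finite value
\begin{equation} \label{eq:kerr}
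\omega=\Big[\frac{\sinh(D/2)}{D/2}\Big]^2-1=\frac{D^2}{12}+O(D^4).
\end{equation}
The damage comes from our ignorance of \emph{where} each photon was absorbed. If all the loss occurs at one point, as in the model of Ref.~\cite{Rohde07}, then $r=1$ and $p_*=0$. The trade-off found there is thus a property of the coherent probe.

For comparison we evaluate the gate of Azuma \emph{et al.} \cite{Azuma12} with the same media and ideal detectors. One coherent pulse of amplitude $\alpha$ passes each qubit. If its two conditional outputs have overlap $e^{-x}$, that gate has $\varepsilon=0$ and $P=1-e^{-x}$, and $\Gamma$ is the product of the overlaps of the lost light. For small $\theta$ we have $x=\alpha^2\theta^2e^{-D}/2$. The light lost in each medium has overlap $e^{-\nu x}$, with
\begin{equation}
\nu=e^D\int_0^1De^{-Dz}z^2\,\mathrm dz=\frac D3+O(D^2).
\end{equation}
Hence $\Gamma=(1-P)^{2\nu}$. We can also make that gate deterministic by repeating faint pulses until one succeeds. The total $x$ is then exponentially distributed with unit mean, and $\Gamma=1/(1+2\nu)$. In both cases the error is of first order in $D$.

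\begin{table}[!htb]
\begin{ruledtabular}
\begin{tabular}{cccc}
$D$ & Coherent & Coherent, repeated & Optimal\\
 & $P=1/2$ & $P=1$ & $P=1$\\
\hline
0.03 & $6.9\times10^{-3}$ & $9.9\times10^{-3}$ & $7.5\times10^{-5}$\\
0.1 & $2.3\times10^{-2}$ & $3.2\times10^{-2}$ & $8.3\times10^{-4}$\\
0.3 & $7.0\times10^{-2}$ & $8.9\times10^{-2}$ & $7.4\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\caption{Dephasing probability for two weak Kerr media, each of optical depth $D$, from the formulas in the text.} \label{tab:kerr}
\end{table}

Table~\ref{tab:kerr} lists some values. At the 1\% error level used in Ref.~\cite{Rohde07}, the repeated coherent gate tolerates 3\% absorption in each medium. The optimal gate tolerates 29\%. Its cost is time, since it needs $(R+1)/(R-1)$ attempts on average, or about 400 for $\theta=0.01$ and $D=0.1$.

\section{Atoms in cavities} \label{sec:cavity}

Next let each qubit be an atom in a one-sided cavity. The cavity energy decays at rate $\kappa_\mathrm{ex}$ into the bus and at rate $\kappa_\mathrm{in}$ through internal loss. The state $\ket1$ is coupled with strength $g$ to an excited state, whose population decays back to $\ket1$ at rate $\gamma$. The internal cooperativity is $C=g^2/(\kappa_\mathrm{in}\gamma)$. For weak excitation the response is linear, with the standard reflection amplitude \cite{Duan04,Waks06}
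\begin{equation}
t_s=\frac{\kappa_\mathrm{in}\zeta_s-\kappa_\mathrm{ex}}{\kappa_\mathrm{in}\zeta_s+\kappa_\mathrm{ex}},\qquad\zeta_s=1+i\delta_c+\frac{4sC}{1+i\delta}.
\end{equation}
Here $\delta_c$ and $\delta$ are the detunings of the cavity and the atom from the probe, in units of $\kappa_\mathrm{in}/2$ and $\gamma/2$ respectively.

Put $u=4C/(1+\delta^2)$. For $s=0$ all loss is internal cavity loss. For $s=1$ a fraction $1/(1+u)$ is, and the rest is spontaneous emission into orthogonal modes. Hence $r^2=1/(1+u)$. Substituting $t_s$ into Eq.~(\ref{eq:omega}), we find
\begin{equation}
R^2=\frac{|\zeta_0^*+\zeta_1|^2}{4\,\mathrm{Re}\,\zeta_0\;\mathrm{Re}\,\zeta_1}=\frac{1+u+Cu}{1+u}=1+C(1-r^2),
\end{equation}
and therefore
\begin{equation}
\omega=\frac1C\,\frac{1+R}{1+r}.
\end{equation}
On resonance this gives $p_*=2/(3+\sqrt{1+4C})$, which is the familiar $C^{-1/2}$ law. However, $\omega$ decreases with $|\delta|$, and its infimum is $1/C$. When the probe frequency is free, the exact limit is
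\begin{equation} \label{eq:cavity}
p_*=\frac1{C+2}.
\end{equation}
Detuning exchanges spontaneous emission for internal cavity loss, and in our gate the latter costs only another attempt. Few attempts are needed to obtain this scaling. For $C\ge9$ we may set $R=3$. The gate then takes two attempts on average, and $\omega=4/[C(1+r)]$, which is about $2/C$ for large $C$.

Jandura \emph{et al.} \cite{Jandura23} give a deterministic controlled-phase gate with infidelity $1.99/\sqrt C$, for two atoms in a common cavity whose whole decay is counted as loss. They treat every spontaneous emission as a complete error, so let us do the same. A loss without emission multiplies the amplitude of $\ket1$ by $r$. After $K$ losses the process fidelity of our controlled-phase gate is then at least $[(1+r)/2]^{2K}\ge1-K(1-r)$. The mean of $K$ is $2/(R-1)$, so the infidelity is at most $2\omega$, which tends to $2/C$. At $C=100$ this is 2\%, against about 20\%. Their gate needs no detectors, whereas ours needs photon pairs and is subject to Eq.~(\ref{eq:detector}).

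\section{Single-pass operation} \label{sec:single}

Repeated passes require qubits that stay in place. We finally show that the second-order dependence on loss in Eq.~(\ref{eq:kerr}) is also available in the layout of Ref.~\cite{Rohde07}. There one bright pulse acquires conditional phases $\theta$ and $-\theta$, and homodyne detection post-selects the even outcome. We take the limit $\theta\to0$ with $\alpha\theta$ fixed, and with fixed Gaussian fluctuations about the real amplitude $\alpha$. The operators $\hat x$ and $\hat p$ describe these fluctuations and have unit vacuum variance.

Let $T$ be the total transmissivity of the bus, including detection. For the state $\ket{11}$, a photon lost at a given point has acquired a phase $\theta\phi$. Let $\mu$ and $\sigma^2$ be the mean and variance of $\phi$ over the lost photons. Loss between the two media has $\mu=1$ and $\sigma=0$. Two thin uniform media have $1-T\approx2D$, $\mu\approx1/2$ and $\sigma^2\approx1/12$.

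Relative to $\ket{00}$, the odd states shift $\hat p_\mathrm{out}$ by $\pm2\alpha\theta\sqrt T$. The state $\ket{11}$ changes only the lost light, whose amplitude is $\alpha\sqrt{1-T}$, by multiplying its mode function $e$ by $e^{i\theta\phi}$. We can write $\phi e=\mu e+\sigma e_\perp$, where $e_\perp$ is an orthogonal mode in the vacuum state. In our limit, and up to a known phase, this change is the displacement
\begin{equation}
\exp\big[i\alpha\theta\big(\mu\,\hat\xi+\sigma\sqrt{1-T}\,\hat x_\perp\big)\big],
\end{equation}
where $\hat\xi=\sqrt{1-T}\,\hat x_e=\hat x_\mathrm{in}-\sqrt T\,\hat x_\mathrm{out}$. Let $N$ be the noise variance of the parity signal, so that the peaks are $d=2\alpha\theta\sqrt{T/N}$ standard deviations apart. Let $S$ be the variance of the part of $\hat\xi$ that is left uncorrected. Averaging the displacement gives the coherence between $\ket{00}$ and $\ket{11}$ as
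\begin{equation}
e^{-d^2\Xi/8},\qquad\Xi=\frac NT\big[\mu^2S+\sigma^2(1-T)\big].
\end{equation}

A coherent probe has $N=1$ and $S=1-T$, which gives the first-order loss dependence of Ref.~\cite{Rohde07}. A probe squeezed in phase to variance $V$, as proposed in Refs.~\cite{Hong08,Praxmeyer10}, has $N=1-T+TV$ and $S=(1-T)[T+(1-T)/V]$ if it is not reamplified. This makes $\Xi$ second order in $1-T$ at $V=(1-T)/T$, but the anti-squeezing keeps the term in $\mu$ from vanishing.

That term can be removed by the continuous-variable analogue of our tag. We entangle the bus with an idler $I$ in a two-mode squeezed state, so that $\hat x_\mathrm{in}-\hat x_I$ and $\hat p_\mathrm{in}+\hat p_I$ each have variance $2V$. As in dense coding \cite{Braunstein00}, a beamsplitter and two homodyne detectors measure the commuting pair
\begin{equation}
\hat Q=\hat x_I-\sqrt T\,\hat x_\mathrm{out},\qquad\hat J=\hat p_\mathrm{out}+\sqrt T\,\hat p_I.
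\end{equation}
The parity is read from $\hat J$, for which $N=1-T+2TV$. Since $\hat\xi=\hat Q+(\hat x_\mathrm{in}-\hat x_I)$, undoing the phase $\alpha\theta\mu Q$ on one qubit leaves $S=2V$. The remainder commutes with $\hat J$ and is uncorrelated with it, so the result does not depend on the post-selection window. With a lossless idler and $V\to0$,
\begin{equation}
\Xi\to\frac{\sigma^2(1-T)^2}T.
\end{equation}
This vanishes for loss between the media. For uniform media it is about $D^2/3$, against $2D/3$ for the coherent probe. We do not claim that this variant is optimal.

\section{Conclusion} \label{sec:conclusion}

We have found the exact limit that loss places on a bus-mediated parity gate. Each coupler enters only through $\omega=(1-r)/(R-1)$, and the largest coherence that a deterministic gate without parity errors can preserve is $1/(1+\omega_A+\omega_B)$. Tagged single photons in resonators reach this value, and no other state of light or adaptive strategy exceeds it. For identical couplers we also obtained the full trade-off with success probability. For controlled-phase gates and cluster states, our upper and lower bounds agree to leading order.

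For weak Kerr media the limit is about $D^2/12$, which raises the absorption that can be tolerated at 1\% error from 3\% to 29\%. For cavities it is $1/(C+2)$, so the $C^{-1/2}$ law is not fundamental even for deterministic gates without spare qubits.

The lower bounds assume couplers that are linear in the bus field. They do not cover saturated atoms, self-Kerr terms, or protocols that reset the qubits or rotate them out of the logical basis between passes. They remain valid when the rest of the optics is imperfect. Reaching them is more demanding, since it requires long pulses, calibrated couplers, low-loss links and efficient detectors. We have not treated mode mismatch, intrinsic qubit decoherence, or the phase noise of travelling-wave Kerr media \cite{Shapiro07}. Within these assumptions, $\omega$ is the figure of merit by which a coupler for bus-mediated gates should be judged.

\end{document}
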